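\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fb}{\overline{\mathbb{F}}_5}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Products of linear maps and standard involutions]{Products of linear maps and standard involutions: universality, relations and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n(\C)$ be the group generated by the automorphisms of $\PP^n_\C$ and the standard involution. We prove that every birational map between two subvarieties of $\PP^n_\C$ of codimension at least $2$ is induced by an element of $G_n(\C)$. In particular every Cremona transformation of $\PP^n_\C$ is the restriction of an element of $G_{n+2}(\C)$. We also prove that for $n\geq 3$ the group $G_n(\C)$ has no presentation by relations of bounded length. Finally, for $n$ large, no algorithm decides whether a Cremona transformation with rational coefficients belongs to $G_n(\C)$.
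\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Noether and Castelnuovo, $\Bir(\PP^2_\C)$ is generated by the linear maps and one quadratic involution (\emph{see} \cite{AC}). In higher dimension uncountably many non-linear generators are needed (\cite{Hu, Pan}), and the Cremona group has large quotients (\cite{BLZ}). The subgroup that imitates the plane case is Coble's group (\cite{Co})
\[
G_n(\C)=\langle\sigma_n,\ \mathrm{Aut}(\PP^n_\C)\rangle,\qquad \sigma_n=\Big(\frac1{z_0}:\frac1{z_1}:\ldots:\frac1{z_n}\Big).
\]
Hudson expected much of the plane theory to extend to it (\cite{Hu}). D\'eserti confirmed this for several group-theoretic properties: for instance $G_n(\C)$ is perfect and has no non-trivial finite-dimensional representation (\cite{Des}). Blanc and Hed\'en determined the monomial maps that it contains (\cite{BH}). We examine three basic parts of the plane theory: the transformation of subvarieties, the relations, and the factorisation algorithm.

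\medskip

Noether used $\sigma_2$ to simplify the singularities of plane curves. Mella and Polastri proved that two birational embeddings of a variety in $\PP^n_\C$, in codimension at least $2$, differ by a Cremona transformation, and that this fails in codimension $1$ (\cite{MP}). Although $G_n(\C)$ is a small part of the Cremona group, it suffices.

\begin{theoalph}\label{A}
{\sl Let $X$, $X'\subset\PP^n_\C$ be irreducible subvarieties of codimension at least $2$, and let $\varphi\colon X\dashrightarrow X'$ be birational. There exist automorphisms $\mathfrak a_i$ of $\PP^n_\C$ such that
\[
\varphi=(\mathfrak a_r\,\sigma_n\,\mathfrak a_{r-1}\ldots\mathfrak a_1\,\sigma_n\,\mathfrak a_0)_{\vert X},
\]
and such that each $\sigma_n$ is applied to a transform of $X$ that lies in no coordinate hyperplane.}
\end{theoalph}

So Noether's theorem holds in every dimension once two variables are added: every element of $\Bir(\PP^n_\C)$ is the restriction to a linear subspace of an element of $G_{n+2}(\C)$. Moreover, by Hironaka's theorem, every irreducible subvariety of dimension $d$ of $\PP^n_\C$, $n\geq 2d+1$, can be made smooth by linear maps and standard involutions.

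\medskip

Gizatullin found a presentation of $G_2(\C)$ with relations of bounded length (\cite{Gi}). Urech and Zimmermann gave one on the generators $\sigma_2$ and $\mathrm{Aut}(\PP^2_\C)$ (\cite{UZ}). No such presentation exists in higher dimension.

\begin{theoalph}\label{B}
{\sl Let $n\geq3$. Let $S\subset\Bir(\PP^n_\C)$ be a set of maps of bounded degree such that $\langle S\rangle$ contains $\sigma_n$ and $\mathrm{PGL}(n+1;\Z)$. Then for every $\ell$ some relation between the elements of $S$ is not a consequence of the relations of length at most $\ell$.}
\end{theoalph}

This applies to $G_n(\C)$. It also shows that the finitely generated group $\langle\sigma_n,\mathrm{PGL}(n+1;\Z)\rangle$ is not finitely presented, and lies in no finitely presented subgroup of $\Bir(\PP^n_\C)$.

\medskip

The proof of the Noether--Castelnuovo theorem is an algorithm, and the number of its steps is bounded in terms of the degree. One would like a similar procedure that recognises the elements of $G_n(\C)$. There is none.

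\begin{theoalph}\label{Cthm}
{\sl There is an integer $n_0$ such that, for each $n\geq n_0$, no algorithm decides whether a birational self-map of $\PP^n_\C$ with coefficients in $\Q$ belongs to $G_n(\C)$.}
\end{theoalph}

Our $n_0$ is large, and we do not know whether membership in $G_3(\C)$ is decidable. The bound in terms of the degree already fails in dimension $7$.

\begin{theoalph}\label{D}
{\sl For $n\geq7$, the number of factors $\sigma_n$ needed to write an element of $G_n(\C)$ of degree at most $9$ is unbounded.}
\end{theoalph}

\subsubsection*{Organisation of the article}
In \S\ref{sec:elements} we construct the elements of $G_n(\C)$ used throughout. Theorem \ref{A} is proved in \S\ref{sec:codim}. As in \cite{MP} we exchange coordinates one at a time; the new point is the choice of the denominators (Lemma \ref{lem:denominators}). In \S\ref{sec:relations} we prove Theorem \ref{B} by means of a winding number. The idea of using complicated divisors in the base of a conic bundle comes from \cite{BLZ}, and our main estimate is an explicit instance of the canonical bundle formula of \cite{Ka}. In \S\ref{sec:membership} we deduce Theorem \ref{D} from a theorem of Hassett, Pirutka and Tschinkel, and then prove Theorem \ref{Cthm}. The encoding of arithmetic by elliptic curves and conics used there follows Denef, Kim and Roush (\cite{De78, KR}). The irrationality argument is a variant of the specialisation of $R$-equivalence (\emph{see} \cite{Ko04}).

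\section{Some elements of $G_n(\C)$}\label{sec:elements}

\subsection{Some definitions}

We work in an affine chart in which $\sigma_n=(1/x_1,\ldots,1/x_n)$. Let $T_n$ be the group generated by the affine automorphisms of $\C^n$ and
\[
\eta=(x_1,\ldots,x_{n-1},1/x_n).
\]
Let $\mathfrak t_c$ be the translation of $x_n$ by $c\neq0$, and let $\mathfrak b_c$ be the map $x_n\mapsto c-c^2x_n$. The map $\sigma_n\mathfrak t_c\sigma_n$ changes only $x_n$, into $x_n/(1+cx_n)$. Hence
\begin{equation}\label{eq:eta}
\eta=\mathfrak b_c\,\sigma_n\,\mathfrak t_c\,\sigma_n\,\mathfrak t_{-1/c},
\end{equation}
and $T_n\subset G_n(\C)$. Note that $T_n\times\{\mathrm{id}\}\subset T_{n+1}$.

A word in the generators of $T_n$ is \textbf{\textit{regular at}} $w\in\C^n$ if, when its letters are applied successively to $w$, the letter $\eta$ is only applied to points with $x_n\neq0$. This is an open condition on $w$. We denote by $T_n(w)$ the set of maps given by a word regular at $w$.

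A non-zero function $u\in\C(x_1,\ldots,x_m)$ is \textbf{\textit{admissible}} if
\[
\mu_u\colon(x,y)\dashrightarrow(x,u(x)^2y)
\]
belongs to $T_{m+1}$. It is \textbf{\textit{admissible at}} $w\in\C^m$ if it is defined and non-zero at $w$, and $\mu_u\in T_{m+1}(w,c)$ for all but finitely many $c\in\C$. An admissible function is admissible at a general point. Both notions are preserved when variables are added.

\subsection{Admissible functions}

\begin{lem}\label{lem:adm}
{\sl Let $w\in\C^m$.
\begin{enumerate}
\item The functions admissible at $w$ form a multiplicative group. It contains the affine functions that do not vanish at $w$.
\item If $g\in T_m(w)$ and $u$ is admissible at $g(w)$, then $u\circ g$ is admissible at $w$.
\item Let $a$, $b$ be polynomials, with $a$ admissible at $w$. Then $(x,y+b/a)\in T_{m+1}(w,c)$ for every $c\in\C$.
\item Under the same assumptions, $ay+b$ is admissible at every point $(w,c)$ at which it does not vanish.
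\end{enumerate}}
\end{lem}

\begin{proof}
We have $\mu_u\mu_{u'}=\mu_{uu'}$ and $\mu_{u\circ g}=(g\times\mathrm{id})^{-1}\mu_u(g\times\mathrm{id})$. For (1) and (2) it remains to treat $u=x_1$. Hua's identity
\begin{equation}\label{eq:hua}
x_1^2y=x_1-\Big(x_1^{-1}+\big(y^{-1}-x_1\big)^{-1}\Big)^{-1}
\end{equation}
expresses $\mu_{x_1}$ as a word in inversions of one coordinate and integral affine maps; to add $x_1^{-1}$, one conjugates $y\mapsto y+x_1$ by the inversion of $x_1$. This word is regular where $x_1\neq0$ and $y\notin\{0,1/x_1\}$.

Let $u$ be admissible at $w$ and let $\lambda\in\C$. The map $(x,y+\lambda u^2)$ is conjugate to a translation by $\mu_u$, so it lies in $T_{m+1}(w,c)$ for almost all $c$. As it commutes with the translations of $y$, this holds for all $c$. Take $u=l^j/a$, with $l$ affine and $l(w)\neq0$. The powers $l^{2j}$ span the space of polynomials, so $b/a=ab/a^2$ is a linear combination of such functions $u^2$. This proves (3). Finally (4) follows from $ay+b=a(y+b/a)$.
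\end{proof}

Let $R$ be the ring obtained from $\C[x_1,x_2]$ by inverting all non-zero affine functions.

\begin{lem}\label{lem:elem}
{\sl Let $N\geq3$. A vector of $R^N$ with coprime entries is the first column of a product of elementary matrices over $R$. Such a product, acting on $N$ new variables, defines an element of $T_{N+2}$.}
\end{lem}

\begin{proof}
Every point of $\C^2$ lies on a line. So $R$ is a noetherian factorial ring of dimension $1$, hence principal. The first assertion is then Bass's stable range theorem (\cite{Ba}). The second follows from Lemma \ref{lem:adm}(3).
\end{proof}

\subsection{An obstruction}

The following remark goes back to \cite{Hu, Pan}.

\begin{lem}\label{lem:obstruction}
{\sl Let $p\in\C[x_1,\ldots,x_{n-1}]$ be non-zero. If $\mu_p\in G_n(\C)$, then every irreducible component of $\{p=0\}\subset\C^n$ is rational.}
\end{lem}

\begin{proof}
Such a component is contracted by $\mu_p$. Follow it along a word for $\mu_p$. Just before it is first contracted, its transform is a coordinate hyperplane, and is birational to it.
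\end{proof}

\section{Subvarieties of codimension at least two}\label{sec:codim}

\begin{lem}\label{lem:denominators}
{\sl Let $I\subset\C[x_1,\ldots,x_m]$ be an ideal whose zero set $Z$ is empty or of codimension at least $2$, and let $w\notin Z$. Then $I$ contains a polynomial admissible at $w$.}
\end{lem}

\begin{proof}
We argue by induction on $m$. If $Z$ is empty, and in particular if $m=1$, take the constant $1$. Since we may take products and powers, we can assume that $Z$ is irreducible and that $I$ is its ideal.

After a general linear change of coordinates, the projection $x\mapsto x'=(x_1,\ldots,x_{m-1})$ maps $Z$ finitely and birationally onto a subvariety $Z'\subsetneq\C^{m-1}$. We can also assume that $w'\notin Z'$, because the cone over $Z$ with vertex $w$ has dimension at most $m-1$.

The restriction of $x_m$ to $Z$ is a rational function on $Z'$. Its ideal of denominators
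\[
\{a\in\C[x']\ \vert\ ax_m\in\C[x']+I\}
\]
defines a proper closed subset of $Z'$, which has codimension at least $2$ in $\C^{m-1}$. By induction there is a polynomial $ax_m+b\in I$, with $a,b\in\C[x']$ and $a$ admissible at $w'$. By adding to $b$ a polynomial that vanishes on $Z'$, we can arrange that $ax_m+b$ does not vanish at $w$. We conclude with Lemma \ref{lem:adm}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We can assume that $X$ and $X'$ meet the affine chart. Put $L=\C(X)$ and $d=\dim X$. Let $\xi_1,\ldots,\xi_n\in L$ be the coordinates of $X$, and let $\zeta_1,\ldots,\zeta_n\in L$ be those of $X'$, pulled back by $\varphi$.

After linear changes of the two systems, any $d+1$ of these $2n$ elements generate $L$. Indeed, choose the linear forms one after the other, and consider each field $L_0\neq L$ generated by some of the elements already chosen. If $L/L_0$ is transcendental, require the new element to be transcendental over $L_0$. If $L/L_0$ is finite, require it to be primitive. Each system generates $L$, so these conditions exclude only finitely many proper subspaces of linear forms.

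Let $X_i\subset\C^n$ be the model of $L$ with coordinates $(\zeta_1,\ldots,\zeta_i,\xi_{i+1},\ldots,\xi_n)$. Let $Y\subset\C^{n-1}$ be the closure of its image when the coordinate of index $i+1$ is forgotten. Since $n-1\geq d+1$, we have $\C(Y)=L$ and $Y\neq\C^{n-1}$. The ideal of denominators of $\zeta_{i+1}-\xi_{i+1}$ on $Y$ thus defines a subset of codimension at least $2$ in $\C^{n-1}$. Choose a point of $X_i$ whose projection $w$ is outside this subset. By Lemma \ref{lem:denominators},
\[
\zeta_{i+1}-\xi_{i+1}=(b/a)_{\vert Y}
\]
with $a$, $b$ polynomials and $a$ admissible at $w$. The map that adds $b/a$ to the coordinate of index $i+1$ induces the natural map $X_i\dashrightarrow X_{i+1}$. By Lemma \ref{lem:adm}(3) it is given by a word regular at a point of $X_i$, hence at a general point.

By composition we get a word that is regular at a general point of $X$ and induces $\varphi$. Replace each letter $\eta$ by (\ref{eq:eta}), with $c$ general, conjugated by a general translation of $x_1,\ldots,x_{n-1}$. Then $\sigma_n$ is only applied to points whose coordinates are all non-zero.
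\end{proof}

\section{About the relations in $G_n(\C)$, $n\geq3$}\label{sec:relations}

Put $m=n-1\geq2$. We write the affine coordinates as $(x,z)=(x_1,\ldots,x_m,z)$, and set $F=\C(x)$ and $K=F(z)$. Fix an integer $d\geq1$, and put
\[
e=2d+1,\qquad k=5(e+2)-1.
\]
Note that $k$ is even.

\subsection{Two rational hypersurfaces}

Let $A\in\Z[x_1^2,\ldots,x_{m-1}^2]$ be a general polynomial of degree $k$ in each $x_i$. By Bertini's theorem, $A+c$ defines a smooth divisor of multidegree $(k,\ldots,k)$ in $(\PP^1)^{m-1}$ for all but finitely many $c\in\Z$. For such a $c$ set
\[
P=x_m-A(x_1,\ldots,x_{m-1})-c,\qquad P'=x_1-A(x_2,\ldots,x_m)-c.
\]
These polynomials define distinct prime divisors $D$, $D'$ of $Y=(\PP^1)^m$. We denote the associated valuations of $F$ by $v_P$ and $v_{P'}$.

For a divisorial valuation $v$ with value group $\Z$, and a rational $M$-canonical form $\omega$, put
\[
\widehat v(\omega)=\tfrac1M\,\mathrm{ord}_v(\omega)+1.
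\]
So $\omega$ has no pole along $v$ if and only if $\widehat v(\omega)\geq1$. We extend the definition by homogeneity to the positive multiples of $v$. By the Hurwitz formula, $\widehat v(\omega)$ does not change when $v$ is extended to a finite extension of the field. A wedge product of forms $\dlog h$ satisfies $\widehat v\geq0$.

\begin{lem}\label{lem:beta}
{\sl Let $M$ be a positive multiple of $5$, let $c'\in\C$, and let
\[
\beta=(x_1-c')^{eM}(PP')^{-M/5}(dx_1\wedge\ldots\wedge dx_m)^M.
\]
Then $\widehat w(\beta)\geq4/5$ for $w=v_P$, $v_{P'}$, and $\widehat w(\beta)\geq1$ for every other divisorial valuation $w$ of $F$ with value group $\Z$.}
\end{lem}

\begin{proof}
The polynomial $PP'$ has degree at least $k+1=5(e+2)$ in each variable. Hence $\mathrm{div}(\beta)\geq-\frac M5(D+D')$ on $Y$.

Write $x_m=y_1/y_0$. The divisor $D$ has equation $y_1s^k-y_0a$, where $a$ is the homogenisation of $A+c$ and $s$ defines the divisor at infinity of $(\PP^1)^{m-1}$. It is smooth where $s\neq0$. It has multiplicity at most $2$ where $s=0$, because $\{a=0\}$ is smooth and $k\geq3$. The same holds for $D'$. So $\frac15(D+D')$ has multiplicity less than $1$ at every point, and the pair $(Y,\frac15(D+D'))$ is canonical (\emph{see} \cite[\S3]{Ko97}). Therefore $\beta$ has no pole along any exceptional divisor over $Y$.
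\end{proof}

\subsection{A map from $\Bir(\PP^n_\C)$ to $\Z^2$}

Let $g\in\Bir(\PP^n_\C)$. Multiply $1$ and the $n$ affine components of $g$ by a common element of $K^*$, so as to get elements of $F[z]$ without common factor. Let $W_g$ be their span over $\C$; it is well defined up to a factor in $F^*$. Let $d_g\geq1$ be the maximal degree in $z$ of its elements. For $s\in\{0,1\}$ put
\[
v_{P,s}\Big(\sum a_iz^i\Big)=\min_i\big(v_P(a_i)+is\big),\qquad v_{P,s}(W_g)=\min_{f\in W_g}v_{P,s}(f).
\]
We define
\[
\Phi_P(g)=2\big(v_{P,1}(W_g)-v_{P,0}(W_g)\big)-d_g,\qquad \Phi=(\Phi_P,\Phi_{P'}).
\]

\begin{pro}\label{pro:avoid}
{\sl Let $g_0,\ldots,g_r\in\Bir(\PP^n_\C)$ satisfy $\deg(g_ig_0^{-1})\leq d$ for all $i$. Then the convex hull of the points $\Phi(g_i)$ does not contain $0$.}
\end{pro}

\begin{proof}
Otherwise $\sum n_i\Phi(g_i)=0$ for some integers $n_i\geq0$, not all zero. We can assume that $N=\sum n_id_{g_i}$ is a multiple of $10$. Put $M=N(N-1)$.

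Take $n_i$ general elements of $W_{g_i}$ for each $i$, and let $f$ be the product of all of them. It has degree $N$, and by Bertini's theorem its roots $\zeta_1,\ldots,\zeta_N\in\overline F$ are distinct. For any extension of $v_P$ to $\overline F$, put $s_i=\min(1,v_P(\zeta_i))-\min(0,v_P(\zeta_i))\in[0,1]$. Then
\begin{equation}\label{eq:balance}
\sum_is_i=v_{P,1}(f)-v_{P,0}(f)=N/2,
\end{equation}
and similarly for $P'$. The relative pluricanonical form
\[
\theta=\frac{\mathrm{disc}(f)}{f^{2(N-1)}}\,(dz)^M=\pm\prod_{i\neq j}\dlog h_{ij},\qquad h_{ij}=\frac{z-\zeta_i}{z-\zeta_j},
\]
and the form $\beta$ of Lemma \ref{lem:beta} define an $M$-canonical form $\Theta=\beta\wedge\theta$ of $K$.

\smallskip

We claim that $\Theta$ has no pole along a divisorial valuation $v$ of $K$ that is non-trivial on $F$. Write $v_{\vert F}=\rho w$, where $v$ and $w$ have value group $\Z$ and $\rho\geq1$ is an integer. The valuation $w$ is divisorial by Abhyankar's inequality. Let $u_1$ be a uniformiser of $w$, and let $u_2,\ldots,u_m$ be units with algebraically independent residues. With $\omega=\dlog u_1\wedge\ldots\wedge\dlog u_m$ we have $\beta=b\,\omega^M$ and $w(b)=M\widehat w(\beta)$. After extending $v$ to $K(\zeta_1,\ldots,\zeta_N)$ we get
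\[
\widehat v(\Theta)=\rho\,\widehat w(\beta)+\frac1M\sum_{i\neq j}\delta_{ij},\qquad \delta_{ij}=\widehat v(\omega\wedge\dlog h_{ij})\geq0.
\]
By Lemma \ref{lem:beta} this is at least $1$, except perhaps when $\rho=1$ and $w$ is $v_P$ or $v_{P'}$. Say $w=v_P$. We use
\[
\omega\wedge\dlog h_{ij}=\frac{(\zeta_i-\zeta_j)\,z}{(z-\zeta_i)(z-\zeta_j)}\ \omega\wedge\dlog z .
\]
As $v(z)$ is an integer, there are two cases.
\begin{itemize}
\item If $v(z)\leq0$, the fraction has valuation at least $\min(s_i,s_j)$ whenever $s_i,s_j>0$. So $\delta_{ij}\geq s_is_j$ for all $i\neq j$.
\item If $v(z)\geq1$, the fraction has valuation at least $1-\max(s_i,s_j)$ whenever $s_i,s_j<1$. So $\delta_{ij}\geq(1-s_i)(1-s_j)$ for all $i\neq j$.
\end{itemize}
In both cases (\ref{eq:balance}) gives $\sum\delta_{ij}\geq N^2/4-N/2\geq M/5$. Hence $\widehat v(\Theta)\geq\frac45+\frac15$, which proves the claim.

\smallskip

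Now view $\Theta$ on the model $\PP^n_\C$ of $K$ given by $g_0$. Its poles are trivial on $F$, so they are roots of $f$, and have order $2(N-1)$. On this model the roots of a factor of $f$ taken in $W_{g_i}$ lie in a member of the linear system of $g_ig_0^{-1}$, of degree at most $d$. So the polar divisor of $\Theta$ has degree at most
\[
2(N-1)\,d\sum n_i\leq2dM.
\]
For $c'$ general, $\Theta$ vanishes to order at least $eM$ along the zeros of $x_1-c'$. Since $e>2d$, the divisor of $\Theta$ has positive degree. This is absurd, as its degree is $-(n+1)M$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Fix a finite symmetric generating set $\Sigma_0$ of the group generated by $\eta$ and $\mathrm{GL}(m;\Z)\ltimes\Z^m$ in dimension $m$. Let $\Sigma$ consist of the maps $s\times\mathrm{id}$, $s\in\Sigma_0$, and of $\mu_{x_1}^{\pm1}$, $\mu_{x_m}^{\pm1}$. By (\ref{eq:hua}), and (\ref{eq:eta}) with $c=1$, the finite set $\Sigma$ lies in $\langle S\rangle$.

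Assume that $\langle S\rangle$ is presented by relations of length at most $\ell$. Increase $\ell$ so that each element of $\Sigma$ is a word of length at most $\ell$ in $S^{\pm1}$. Since $\deg g^{-1}\leq(\deg g)^{n-1}$, we can choose $d$ to bound the degrees of all words of length at most $\ell$.

Let $\mathcal K$ be the simplicial complex whose simplices are the finite subsets of $\Bir(\PP^n_\C)$ in which $\deg(gh^{-1})\leq d$ for all $g$, $h$. The partial products of a word of length at most $\ell$ span a simplex. Hence every loop with steps $g\mapsto sg$, $s\in\Sigma$, is null-homotopic in $\mathcal K$. By Proposition \ref{pro:avoid}, the affine extension of $\Phi$ maps $\mathcal K$ to $\mathbb R^2\smallsetminus\{0\}$. It remains to find such a loop that winds around $0$.

The map that adds to $x_m$ a monomial in $x_1^2,\ldots,x_{m-1}^2$ is conjugate to a translation by a product of maps of type $\mu_{x_i}$. It follows that
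\[
\gamma=(x_1,\ldots,x_{m-1},P)\qquad\text{and}\qquad\gamma'=(P',x_2,\ldots,x_m)
\]
are words in $\Sigma_0$. In these words we perform the translation by $-c$ last. The poles of the components of the partial products then lie in a finite set of divisors independent of $c$. We choose $c$ so that $D$ and $D'$ are not among them.

Start from $(x,z/Q)$, where $Q\in F^*$. Follow the word for $\gamma\times\mathrm{id}$, apply $\mu_{x_m}^{\mp1}$, and follow the word backwards. This replaces $Q$ by $QP^{\pm2}$. With $\gamma'$ and $\mu_{x_1}$ we replace $Q$ by $QP'^{\pm2}$. We thus obtain a loop along which $Q$ takes the values
\[
1,\quad P^2,\quad P^2P'^2,\quad P'^2,\quad 1.
\]
Each vertex is of the form $g=(\delta(x),z/Q)$, where $\delta$ has no pole along $D$ or $D'$. So $d_g=1$ and $v_{P,s}(W_g)=\min(0,s-v_P(Q))$, and similarly for $P'$. The successive values of $\Phi$ are therefore
\[
(-1,-1),\quad(1,-1),\quad(1,1),\quad(-1,1),\quad(-1,-1).
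\]
The winding number is $1$, a contradiction.\qed

\section{The membership problem for $G_n(\C)$}\label{sec:membership}

\subsection{Maps of bounded degree}

We use the following result.

\begin{thm}[{\cite[Theorem 1 and its proof]{HPT}}]
{\sl A very general hypersurface of bidegree $(2,2)$ in $\PP^2_\C\times\PP^3_\C$ is not stably rational. The hypersurfaces of this bidegree whose projection to $\PP^2_\C$ has a rational section are dense in the parameter space.}
\end{thm}

\begin{proof}[Proof of Theorem \ref{D}]
Write the equation of such a hypersurface as a quadratic form $q(X_1,\ldots,X_4)$ with coefficients of degree at most $2$ in $x_1$, $x_2$. For $n\geq7$ it gives a map $\mu_q\in\Bir(\PP^n_\C)$ of degree at most $9$. By Lemma \ref{lem:obstruction}, $\mu_q\notin G_n(\C)$ when $q$ is very general.

Now let $q$ be isotropic over $\C(x_1,x_2)$, with square-free determinant. The second condition holds for general $q$, so these forms are dense. By Lemma \ref{lem:elem}, a change of variables in $T_6$ gives
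\[
q=X_1(l_2X_2+l_3X_3+l_4X_4)+q'(X_2,X_3,X_4)
\]
with coefficients in $R$. The square of a common factor of the $l_i$ would divide the determinant, so the $l_i$ are coprime. A second application of Lemma \ref{lem:elem} gives $q=X_1X_2+q''(X_2,X_3,X_4)$. By Lemma \ref{lem:adm}, $q$ is admissible, and $\mu_q\in G_n(\C)$.

By Chevalley's theorem, the set of $q$ such that $\mu_q$ can be written with at most $\ell$ factors $\sigma_n$ is constructible. It misses the very general $q$, so it is not dense. Hence it cannot contain all the forms just considered.
\end{proof}

\subsection{A system of quadrics}

Fix a recursively enumerable set $\mathcal S\subset\mathbb N$ that is not recursive. Let $E$ be the elliptic curve $y^2=x^3+x$. It has good ordinary reduction at $5$, and its endomorphism ring is $\Z[\mathbf i]$ both over $\C$ and over $\Fb$. We denote by $(x_j,y_j)$ the coordinates on the $j$-th factor of a power of $E$.

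\begin{pro}\label{pro:quadrics}
{\sl There are integers $N\geq3$, $r\geq1$, and an algorithm that assigns to each $e\in\mathbb N$ quadratic forms $q_0,\ldots,q_r$ in $N$ variables over $\Z[x_1,x_2]$, such that:
\begin{enumerate}
\item if $e\in\mathcal S$, they have a non-trivial common zero over $\C(x_1,x_2)$;
\item if $e\notin\mathcal S$, their reductions modulo $5$ have no non-trivial common zero over $\Fb(E^2)$.
\end{enumerate}}
\end{pro}

\begin{proof}
Let $\Bbbk$ be $\C$ or $\Fb$, let $L=\Bbbk(E^2)$, and let $P_1$, $P_2\in E(L)$ be the two projections. Every $P\in E(L)$ is the sum of a constant and of $aP_1+bP_2$ for a unique vector $[P]=(a,b)\in\Z[\mathbf i]^2$. For $P=(X:Y:Z)$ and $P'=(X':Y':Z')$, write $P\parallel P'$ if the conic
\begin{equation}\label{eq:conic}
YZ'\,z_1^2+Y'Z\,z_2^2=ZZ'\,z_0^2
\end{equation}
has a point in $\PP^2(L)$.

We claim that $P\parallel P'$ if and only if $\det([P],[P'])=0$. If $P$ or $P'$ is constant, both conditions hold. Otherwise the conic is $y(P)z_1^2+y(P')z_2^2=z_0^2$. As $\Z[\mathbf i]$ is principal, after an automorphism of $E^2$ we have $[P]=(\alpha,0)$ and $[P']=(\alpha',\alpha'')$, with $\alpha\neq0$. If $\alpha''=0$, the conic is defined over the function field of a curve, and has a point by Tsen's theorem. Suppose that $\alpha''\neq0$. The zeros of $y$ are simple, and the ramification indices of an isogeny over $\Bbbk$ are odd. So $y(P)$ has odd order along some curve $\{\mathrm{pt}\}\times E$, and the restriction of $y(P')$ to this curve is not a square. Hence the conic has no point.

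By the theorems of Matiyasevich and Denef (\cite{Ma, De75}), $\mathcal S$ is diophantine over $\Z[\mathbf i]$. So there is a finite system of equations of the types
\[
a_j=1,\qquad a_j+a_k=a_l,\qquad a_ja_k=a_l
\]
that has a solution in $\Z[\mathbf i]$ with $a_0=e$ if and only if $e\in\mathcal S$. To each unknown $a_j$ we attach two points $A_j$, $B_j$ of $E$, subject to
\[
A_j\parallel P_1,\qquad B_j\parallel P_2,\qquad A_j+B_j\parallel P_1+P_2.
\]
These conditions say that $[A_j]=(a_j,0)$ and $[B_j]=(0,a_j)$ for some $a_j\in\Z[\mathbf i]$. We replace the three types of equations by
\[
A_j=P_1,\qquad A_j+A_k=A_l,\qquad P_1+B_j\parallel A_k+B_l.
\]
The new system has a solution over $L$ with $A_0=eP_1$ if and only if $e\in\mathcal S$.

Let $\mathcal O$ be the localisation of $\Z[x_1,x_2]$ at the prime ideal $(5)$. Let $\mathcal O'$ be the finite \'etale $\mathcal O$-algebra obtained by adjoining $y_1$ and $y_2$. The points $A_j$, $B_j$, together with a point on each conic (\ref{eq:conic}) involved, are parametrised by a projective $\mathcal O'$-scheme $W$. It is independent of $e$ and has a morphism $A_0\colon W\to E$. Weil restriction gives a morphism of projective $\mathcal O$-schemes $\mathrm{Res}\,W\to\mathrm{Res}\,E$. Let $V_e$ be its fibre over $eP_1\in(\mathrm{Res}\,E)(\mathcal O)$. The points of $V_e$ over $\C(x_1,x_2)$ are the solutions over $\C(E^2)$. A point of $V_e$ over $\Fb(E^2)$ gives a solution over $\Fb(E^2)$, through the natural map $\mathcal O'\otimes_{\mathcal O}\Fb(E^2)\to\Fb(E^2)$.

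Embed the graph of this morphism in a product of two projective spaces, and then in some $\PP^{N-1}_{\mathcal O}$ by a Segre--Veronese map of large degree. The image is cut out by fixed quadrics. In it, $V_e$ is cut out by a fixed number of linear forms, computed from the coordinates of $eP_1$. We square these linear forms, and clear all denominators by units of $\mathcal O$.
\end{proof}

\subsection{A hypersurface}

Fix $m$ such that $2^{m-2}\geq m+3r+2$. Choose pairwise distinct square-free monomials
\[
t_0,\ldots,t_{2r+1},\quad s_1,\ldots,s_r,\quad s'_1,\ldots,s'_m
\]
in $y_3,\ldots,y_m$. We now consider independent variables $b=(x_1,y_1,\ldots,x_m,y_m)$ and $X=(X^{(0)},\ldots,X^{(2r+1)})$, where each $X^{(j)}$ has $N$ coordinates. With $\langle\cdot,\cdot\rangle$ the standard bilinear form, put
\[
H_j=\frac{y_j^2-x_j^3-x_j}{5},\qquad Q_i=\sum_{j=0}^{2r+1}t_j\,q_i(X^{(j)})+5\,\langle X^{(i)},X^{(r+1+i)}\rangle
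\]
for $1\leq j\leq m$ and $0\leq i\leq r$, and
\[
p_e=Q_0+H_1+\sum_{j=1}^ms'_jH_j^2+\sum_{i=1}^rs_iQ_i^2.
\]
This polynomial has rational coefficients and is computable from $e$. Its number of variables, which we denote by $n_0-1$, does not depend on $e$.

\begin{pro}\label{pro:yes}
{\sl If $e\in\mathcal S$, then $p_e$ is admissible.}
\end{pro}

\begin{proof}
By Proposition \ref{pro:quadrics} and Lemma \ref{lem:elem}, there is a product $U$ of elementary matrices over $R$ whose first column is a common zero of the $q_i$. For $0\leq i\leq r$, substitute $UX^{(i)}$ for $X^{(i)}$ and ${}^{\mathrm t}U^{-1}X^{(r+1+i)}$ for $X^{(r+1+i)}$. This change of variables belongs to $T_{n_0-1}$ and preserves the brackets.

Let $\lambda_i$ and $w_i$ be the first coordinates of $X^{(i)}$ and $X^{(r+1+i)}$. The vector $Q=(Q_0,\ldots,Q_r)$ is now affine in $\lambda$:
\[
Q=J\lambda+B,\qquad J=5\,\mathrm{diag}(w_0,\ldots,w_r)+J_0,
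\]
where $B$ does not involve $\lambda$, and $J_0$ involves neither $\lambda$ nor $w$. The leading principal minors of $J$ satisfy
\[
\Delta_i=5\Delta_{i-1}w_i+(\text{terms without }w_i),\qquad\Delta_{-1}=1,
\]
and $\Delta_{i-1}$ does not involve $w_i$. By induction and Lemma \ref{lem:adm}(4), each $\Delta_i$ is a quotient of admissible polynomials.

Gaussian elimination gives $J=\mathrm{diag}(d_i)\,U_1U_2$, where $d_i=\Delta_i/\Delta_{i-1}$, and $U_1$, $U_2$ are unipotent triangular matrices whose entries have admissible denominators. By Lemma \ref{lem:adm}(3), the change of variables
\[
\lambda'=U_1U_2\lambda+\mathrm{diag}(d_i)^{-1}B
\]
belongs to $T_{n_0-1}$. It gives $Q_i=d_i\lambda_i'$. Thus $p_e=d_0\lambda'_0+G$, where $G$ does not involve $\lambda'_0$ and has an admissible denominator. We conclude with Lemma \ref{lem:adm}.
\end{proof}

\subsection{The case $e\notin\mathcal S$}

Put $\kappa=\Fb(E^m)$, and let $\overline\beta\in\kappa^{2m}$ be the generic point of $E^m$. We first find a $5$-adic region in which $p_e$ has no zero. We then show that some rational curve would have to cross it if the hypersurface were stably rational. The valuation of a vector is the minimum of the valuations of its coordinates.

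\begin{lem}\label{lem:gate}
{\sl Assume that $e\notin\mathcal S$. Consider a field of characteristic $0$ with a valuation $v$ of value group $\Q$, whose residue field is a rational function field $\kappa(u)$. Then $p_e$ has no zero $(b,X)$ over this field such that $b$ is integral, $b$ reduces to $\overline\beta$, and $v(H_j(b))<0$ for some $j$.}
\end{lem}

\begin{proof}
The function $y$ is a uniformiser at $(0,0)\in E$. So $\kappa(u)$ has a valuation with residue field $\Fb(E^2)(u)$ and value group $\Z^{m-2}$, for which the values of $y_3,\ldots,y_m$ form a basis. Let $\nu$ be its composite with $v$. The value group $\Gamma$ of $\nu$ is an extension of $\Q$ by $\Z^{m-2}$, so $\Gamma/2\Gamma=(\Z/2\Z)^{m-2}$. The monomials $t_j$, $s_i$, $s'_j$ are units for $v$, and their values for $\nu$ are pairwise distinct modulo $2\Gamma$.

Suppose that $p_e(b,X)=0$. The non-zero terms $s'_jH_j^2$ and $s_iQ_i^2$ have distinct values for $\nu$; let $\alpha$ be the least one. Since $\min v(H_j)<0$, we have $\nu(H_1)>\alpha$. Hence $\nu(Q_0)=\alpha$. In particular $X\neq0$, and
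\begin{equation}\label{eq:gate}
v(Q_0)<0,\qquad v(Q_0)\leq2v(Q_i)\quad\text{for }1\leq i\leq r.
\end{equation}

The minimum $\rho$ of the values $\nu(t_j)+2\nu(X^{(j)})$ is attained for exactly one $j$. Because of the factor $5$, the bracket terms in the $Q_i$ have value greater than $\rho$. The forms $q_i$ have no non-trivial common zero over $\Fb(E^2)$, hence none over $\Fb(E^2)(u)$. It follows that $\min_i\nu(Q_i)=\rho$.

Now $\alpha\neq\rho$, as they differ modulo $2\Gamma$. So $\nu(Q_i)<\nu(Q_0)$ for some $i\geq1$, and thus $v(Q_i)\leq v(Q_0)$. This contradicts (\ref{eq:gate}).
\end{proof}

\begin{pro}\label{pro:no}
{\sl If $e\notin\mathcal S$, some irreducible component of $\{p_e=0\}$ is not stably rational over $\C$.}
\end{pro}

\begin{proof}
It suffices to prove this over $\overline\Q$. Fix a $5$-adic valuation $v$ of $\overline\Q$ with $v(5)=1$. The special fibre of $E^m$ defines an extension of $v$ to $\overline\Q(E^m)$, with value group $\Q$ and residue field $\kappa$. Let $\Omega$ be the completion, and let $\beta\in\Omega^{2m}$ be the generic point of $E^m$. It reduces to $\overline\beta$.

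The point $(\beta,0)$ lies on $\{p_e=0\}$. It is a smooth point, since $dp_e=dH_1\neq0$ there. Let $Z$ be the irreducible component over $\overline\Q$ that contains it. By the implicit function theorem, the points $(b,X)\in Z(\Omega)$ with $v(b-\beta)>0$ are Zariski dense. On the other hand every point of $Z(\overline\Q)$ satisfies $v(b-\beta)\leq0$.

Assume that $Z$ is stably rational. Then a general point of the first kind and a general point of the second kind are joined by a rational curve defined over $\Omega$. This curve is a zero $(b,X)$ of $p_e$ over $\Omega(u)$, regular at $u=0$ and $u=1$, with
\[
v(b(0)-\beta)>0,\qquad v(b(1)-\beta)\leq0.
\]

For real $t\leq0$, let $v_t$ be the Gauss valuation of $\Omega(u)$ centred at $0$ with $v_t(u)=-t$. For $t\geq0$, let $v_t$ be the one centred at $1$ with $v_t(u-1)=t$. The two definitions agree at $t=0$. For $\phi\in\Omega(u)^*$, the function $t\mapsto v_t(\phi)$ is continuous and piecewise affine, with finitely many pieces and rational coefficients. For rational $t$, the value group of $v_t$ is $\Q$ and its residue field is a rational function field in one variable over $\kappa$.

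The function $v_t(b-\beta)$ is positive for $t\ll0$ and non-positive for $t\gg0$. Let $t_0\in\Q$ be its first zero. For $v_{t_0}$ the point $b$ is integral, and its reduction $\overline b$ differs from $\overline\beta$. Moreover $\overline b$ is not in $\kappa^{2m}$. Indeed, a lift $\beta'\in\Omega^{2m}$ would satisfy $v(\beta-\beta')=0$, whereas $v_t(b-\beta')$ and $v_t(b-\beta)$ would both be positive for $t$ slightly less than $t_0$.

As $E^m$ contains no rational curve, $\overline b$ does not lie on $E^m$. So $v_{t_0}(H_j(b))=-1$ for some $j$. For a rational $t$ slightly less than $t_0$ we then have $v_t(H_j(b))<0$, and $b$ reduces to $\overline\beta$. This contradicts Lemma \ref{lem:gate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Let $n\geq n_0$. The map $\mu_{p_e}\in\Bir(\PP^n_\C)$ has rational coefficients and is computable from $e$. If $e\in\mathcal S$, it belongs to $G_n(\C)$ by Proposition \ref{pro:yes}. If $e\notin\mathcal S$, it does not, by Proposition \ref{pro:no} and Lemma \ref{lem:obstruction}. An algorithm for membership in $G_n(\C)$ would therefore decide membership in $\mathcal S$.
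\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M. Alberich-Carrami\~nana, \emph{Geometry of the plane Cremona maps}, Lecture Notes in Math. 1769, Springer, 2002.

\bibitem{Ba} H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES 22 (1964).

\bibitem{BH} J. Blanc, I. Hed\'en, \emph{The group of Cremona transformations generated by linear maps and the standard involution}, Ann. Inst. Fourier 65 (2015).

\bibitem{BLZ} J. Blanc, S. Lamy, S. Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. 226 (2021).

\bibitem{Co} A. B. Coble, \emph{Point sets and allied Cremona groups II}, Trans. Amer. Math. Soc. 17 (1916).

\bibitem{De75} J. Denef, \emph{Hilbert's tenth problem for quadratic rings}, Proc. Amer. Math. Soc. 48 (1975).

\bibitem{De78} J. Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. 242 (1978).

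\bibitem{Des} J. D\'eserti, \emph{Some properties of the group of birational maps generated by the automorphisms of $\PP^n_\C$ and the standard involution}, arXiv:1403.0346.

\bibitem{Gi} M. Gizatullin, \emph{Defining relations for the Cremona group of the plane}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).

\bibitem{HPT} B. Hassett, A. Pirutka, Yu. Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. 220 (2018).

\bibitem{Hu} H. P. Hudson, \emph{Cremona transformations in plane and space}, Cambridge Univ. Press, 1927.

\bibitem{Ka} Y. Kawamata, \emph{Subadjunction of log canonical divisors for a subvariety of codimension $2$}, Contemp. Math. 207 (1997).

\bibitem{KR} K. H. Kim, F. W. Roush, \emph{Diophantine undecidability of $\C(t_1,t_2)$}, J. Algebra 150 (1992).

\bibitem{Ko97} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1 (1997).

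\bibitem{Ko04} J. Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. 40 (2004).

\bibitem{Ma} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{MP} M. Mella, E. Polastri, \emph{Equivalent birational embeddings}, Bull. Lond. Math. Soc. 41 (2009).

\bibitem{Pan} I. Pan, \emph{Une remarque sur la g\'en\'eration du groupe de Cremona}, Bol. Soc. Brasil. Mat. 30 (1999).

\bibitem{UZ} C. Urech, S. Zimmermann, \emph{A new presentation of the plane Cremona group}, Proc. Amer. Math. Soc. 147 (2019).

\end{thebibliography}

\end{document}
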